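# A short proof of the existence of natural conformally invariant quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathonet and Radoux proved that a natural, conformally invariant quantization of symbols of degree at most four exists whenever the shift of weight is not critical. We prove this in all degrees, under a weaker hypothesis on the shift, by one short induction. The proof uses no flat-space quantization, no Casimir operator and no cancellation of leading terms.

## 1. The result

Let $M$ be a manifold of dimension $n\ge3$. This is the setting of [MR1], which uses the normal conformal Cartan connection. Metrics may have any signature.

Fix $\lambda,\mu\in\mathbb R$ and put $\delta=\mu-\lambda$. A *symbol* of degree $k$ is a symmetric contravariant $k$-tensor field with values in $\delta$-densities. A *quantization* assigns linearly to each such symbol $S$ a differential operator $Q(S)$ from $\lambda$-densities to $\mu$-densities, of order at most $k$ and with principal symbol $S$. By induction on the order, it is a bijection from symbols of degree $\le k$ to operators of order $\le k$.

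A quantization $Q_g$ depending on a metric $g$ is *natural* if $Q_{\phi^*g}(\phi^*S)=\phi^*Q_g(S)$ for all local diffeomorphisms $\phi$. It is *conformally invariant* if it depends only on the conformal class of $g$.

**Theorem.** *Suppose that*
$$
n\delta\notin\{2,3,4,\dots\}\cup\{\tfrac n2+1,\ \tfrac n2+2,\ \dots\}.\tag{$*$}
$$
*Then for every $\lambda$ there is a natural, conformally invariant quantization of symbols of all degrees. It is given by the explicit recursion (8)–(9) below.*

The main theorem of [MR1] gives such a quantization in degrees at most four, for $\delta$ outside the critical set $\Sigma_0$ of [DLO, (3.10)]. That set consists of the numbers
$$
\delta_{k,l;s,t}=\frac{(k-l+t-s)(k+l-2s-2t+n-1)+(s-t)(k+l+1)+2(kt-ls)}{n(k-l)},
$$
where $k,l,s,t$ are nonnegative integers with $k>l$, $2s\le k$, $2t\le l$ and $0\le s-t\le k-l$. For $s\ge1$, substitution gives
$$
n\,\delta_{2s,s;s,0}=s+1,\qquad n\,\delta_{2s,0;s,0}=\tfrac n2+s .
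$$
Hence $\delta\notin\Sigma_0$ implies $(*)$, and the Theorem contains the existence theorem of [MR1]. On curved manifolds a quantization can be altered by Weyl curvature terms, and we do not claim that our formula agrees with theirs term by term.

### Previous results

The conformally flat case is due to Duval, Lecomte and Ovsienko [DLO]. The curved case was conjectured by Lecomte [Le]. It was proved in degree two in [DO], in degree three in [Lo], and in degree four in [MR1].

All degrees were treated, outside exceptional sets of weights, by Mathonet and Radoux [MR2] and by Čap and Šilhan [ČŠ]; see also Kroeske [K]. These works use Casimir operators on Cartan geometries and cover more general bundles. Explicit formulas for trace-free symbols are due to Eastwood [E] and Radoux [R].

The best known result for densities is Šilhan's [Š]. He gives a finite list of excluded weights for each irreducible type of symbol, and the union of his lists is the set in $(*)$. Michel [Mi] showed that at these shifts a quantization exists for only finitely many $\lambda$, even in flat space. So the Theorem is known, and $(*)$ is optimal when all degrees are considered together. For a single type of symbol Šilhan's lists are finer than $(*)$, and we do not reprove that refinement.

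### What is new

The new contribution is the proof. The most direct earlier proof that I know is Šilhan's, which has two substantial parts.

1. Trace-free symbols are quantized by applying polynomials in the curved Casimir operator to subquotients of symmetric powers of the adjoint tractor bundle.
2. Traces are added by passing from $Q$ to $D^AQD_A$, where $D$ is Thomas's operator. The apparent order of this composite is too high by two. Its symbol is found by expanding it into nine terms and following the cancellations.

We replace both parts by one operation: lift the symbol to a tractor-valued symbol $U$ of lower degree, and form $Q(U)\circ D$. The principal symbol can then be read off directly. In the trace-free case an unwanted factor depending on $\lambda$ appears, and adding a formal adjoint removes this dependence.

The ingredients are classical. The tractor bundle and $D$ are due to Thomas; see [BEG]. Composing coupled invariant operators with lifts is the translation idea of Eastwood and Rice [ER], which is also used in [K, ČŠ, Š]. The endomorphism $K$ below is the conformal weight operator, which goes back to Fegan [F]. Our two lifts are instances of splitting operators (compare [ČS]), and we verify them by hand.

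We take for granted only the transformation laws (1) and the decomposition of polynomials into harmonic ones.

## 2. Notation and standard formulas

Let $\mathcal E[w]$ be the bundle of $(-w/n)$-densities, and write $V[w]=V\otimes\mathcal E[w]$. Indices are raised and lowered with
$$
\mathbf g=g\otimes|\mathrm{vol}_g|^{-2/n}\in\Gamma(S^2T^*M[2]),
$$
which depends only on the conformal class.

The letters $E,F,V$ denote vector bundles with connections that do not change when $g$ is rescaled. We write $\nabla$ for the Levi-Civita connection coupled to these connections, and $\Delta=\nabla^a\nabla_a$. The Schouten tensor is $P=\frac1{n-2}\big(\mathrm{Ric}-\frac{\mathrm{Scal}}{2(n-1)}g\big)$, and $J=P_a{}^a$.

Hats refer to the metric $\hat g=e^{2\varphi}g$, and $\Upsilon=d\varphi$. For $f\in\Gamma(V[w])$ and a vector field $v$,
$$
\begin{aligned}
\hat\nabla_af&=\nabla_af+w\Upsilon_af,\\
\hat\nabla_av^b&=\nabla_av^b+\Upsilon_av^b-\Upsilon^bv_a+\delta_a^b\,\Upsilon\cdot v,\\
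\hat P_{ab}&=P_{ab}-\nabla_a\Upsilon_b+\Upsilon_a\Upsilon_b-\tfrac12|\Upsilon|^2\mathbf g_{ab}.
\end{aligned}\tag{1}
$$
In particular, $\hat J=J-\nabla\cdot\Upsilon+(1-\frac n2)|\Upsilon|^2$.

**Tractors.** A section of the tractor bundle $\mathcal T$ is given, for each metric in the conformal class, by a section $(\alpha,\beta_a,\gamma)$ of $\mathcal E[1]\oplus T^*M[1]\oplus\mathcal E[-1]$, subject to
$$
\hat\alpha=\alpha,\qquad \hat\beta=\beta+\Upsilon\alpha,\qquad \hat\gamma=\gamma-\Upsilon\cdot\beta-\tfrac12|\Upsilon|^2\alpha .\tag{2}
$$
These transformations compose by adding the forms $\Upsilon$. They preserve the pairing $\alpha\gamma'+\beta\cdot\beta'+\gamma\alpha'$, which identifies $\mathcal T$ with its dual.

The only other fact we need is that $\mathcal T$ has a natural connection depending only on the conformal class. It sends $(\alpha,\beta_b,\gamma)$ to
$$
(x_a,\ y_{ab},\ z_a)=(\nabla_a\alpha-\beta_a,\ \ \nabla_a\beta_b+\mathbf g_{ab}\gamma+P_{ab}\alpha,\ \ \nabla_a\gamma-P_{ab}\beta^b).
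$$
Here is the standard check. By (1) and (2), the variations to first order in $\varphi$ are
$$
\begin{aligned}
\dot x_a&=\Upsilon_a\alpha-\Upsilon_a\alpha=0,\\
\dot y_{ab}&=\nabla_a(\Upsilon_b\alpha)-\Upsilon_b\beta_a-(\nabla_a\Upsilon_b)\alpha=\Upsilon_bx_a,\\
\dot z_a&=-\nabla_a(\Upsilon\cdot\beta)-\Upsilon_a\gamma+(\nabla_a\Upsilon_b)\beta^b-P_{ab}\Upsilon^b\alpha=-\Upsilon^by_{ab}.
\end{aligned}
$$
This is the linearization of (2). It holds at every metric, so integrating along $e^{2t\varphi}g$ gives the invariance.

**Symbols.** Put $\mathcal S^j_d(V)=\Gamma(S^jTM\otimes V[d])$. We regard its elements as homogeneous polynomials of degree $j$ in $\xi\in T^*M$, and write $\partial^a=\partial/\partial\xi_a$. Thus $|\xi|^2$ has degree $2$ and weight $-2$. Principal symbols are formed by replacing $\nabla_a$ with $\xi_a$.

A symbol $H$ is *harmonic*, or trace-free, if $\partial^a\partial_aH=0$. Every symbol is uniquely a sum $\sum_s|\xi|^{2s}H_s$ with each $H_s$ harmonic. This decomposition depends only on $\mathbf g$.

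Let $\sigma\in\mathcal S^j_d(V)$, and let $\beta_a$ be a one-form with values in symbols of the same degree and weight. Put
$$
u=j+d,\qquad R_{ab}=\xi_a\partial_b-\xi_b\partial_a,\qquad (K\beta)_a=u\beta_a+R_{ab}\beta^b .
$$
The bundle endomorphism $K$ depends only on $\mathbf g$. By (1) and the Leibniz rule, $\hat\nabla_a\sigma=\nabla_a\sigma+u\Upsilon_a\sigma+\Upsilon^bR_{ab}\sigma$. In other words,
$$
\hat\nabla\sigma=\nabla\sigma+K(\Upsilon\sigma).\tag{3}
$$
In the divergence $\nabla\cdot\beta=\nabla^a\beta_a$, the form index contributes a further term $(n-2)\Upsilon\cdot\beta$. The total change is $(n-2+u)\Upsilon\cdot\beta+\Upsilon^bR_{ab}\beta^a$. Since $R_{ab}$ is skew, this gives
$$
\hat\nabla\cdot\beta=\nabla\cdot\beta+(n+2u-2)\,\Upsilon\cdot\beta-\Upsilon\cdot K\beta .\tag{4}
$$

## 3. Two lifts

**Lemma 1.** *Let $\sigma\in\mathcal S^j_d(V)$. Suppose that $u=j+d$ is not an integer $\le j$, and that $c=n+2u-2\ne0$. Then $K$ is invertible, and*
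$$
L\sigma=\Big(\sigma,\ \beta,\ -\frac{\nabla\cdot\beta+J\sigma}{c}\Big),\qquad \beta=K^{-1}\nabla\sigma,
$$
*is a conformally invariant element of $\mathcal S^j_{d-1}(\mathcal T\otimes V)$.*

*Proof.* The operators $R_{ab}$ commute with multiplication by $|\xi|^2$ and preserve harmonicity. So it suffices to show that $u+R$ is injective on one-forms $\eta_a$ whose components are harmonic of some degree $r\le j$.

Put $p=\xi\cdot\eta$ and $q=\partial\cdot\eta$, so that $\partial^a\partial_ap=2q$. The equation $u\eta_a+R_{ab}\eta^b=0$ reads
$$
(u+1)\eta_a+\xi_aq-\partial_ap=0 .
$$
Applying $\partial^a$ to it, and contracting it with $\xi^a$, we get respectively
$$
(u+n+r-2)\,q=0,\qquad (u-r)\,p+|\xi|^2q=0 .
$$
The numbers $2-n-r$, $r$ and $-1$ are integers $\le j$, so none of them equals $u$. Hence $q=0$, then $p=0$, then $\eta=0$. Thus $K$ is invertible.

By (3), $\hat\beta=\beta+\Upsilon\sigma$ and $\Upsilon\cdot K\hat\beta=\Upsilon\cdot\nabla\sigma+u|\Upsilon|^2\sigma$. Applying (4) to $\hat\beta$ therefore gives
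$$
\hat\nabla\cdot\hat\beta=\nabla\cdot\beta+(\nabla\cdot\Upsilon)\sigma+c\,\Upsilon\cdot\beta+(c-u)|\Upsilon|^2\sigma .
$$
Add $\hat J\sigma$ and use $c-u+1-\frac n2=\frac c2$ to obtain
$$
\hat\nabla\cdot\hat\beta+\hat J\sigma=\nabla\cdot\beta+J\sigma+c\,\big(\Upsilon\cdot\beta+\tfrac12|\Upsilon|^2\sigma\big).
$$
So $L\sigma$ obeys (2). ∎

For $j=0$ and $d=w$ we have $K=w$. Clearing denominators in $L$ gives Thomas's operator $D:\Gamma(V[w])\to\Gamma(\mathcal T\otimes V[w-1])$,
$$
Df=\big((n+2w-2)\,wf,\ \ (n+2w-2)\nabla f,\ \ -\Delta f-wJf\big).\tag{5}
$$
It is conformally invariant for *every* $w$. Indeed, once densities are trivialized by $g$, the identities (2) for $Df$ are polynomial in $w$, and Lemma 1 proves them for all $w>0$.

**Lemma 2.** *Let $H\in\mathcal S^k_d(V)$ be harmonic, with $k\ge1$ and $n+d+2k-2\ne0$. Then*
$$
L_0H=\Big(0,\ \partial_aH,\ -\frac{\nabla^a\partial_aH}{n+d+2k-2}\Big)
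$$
*is a conformally invariant element of $\mathcal S^{k-1}_{d+1}(\mathcal T\otimes V)$.*

*Proof.* The one-form $\beta_a=\partial_aH$ has degree $k-1$ and weight $d+2$, so $u=k+d+1$. Harmonicity and Euler's identity give $R_{ab}\beta^b=-(k-1)\beta_a$. Hence $K\beta=(d+2)\beta$, and (4) becomes
$$
\hat\nabla\cdot\beta=\nabla\cdot\beta+(n+d+2k-2)\,\Upsilon\cdot\beta .
$$
So $L_0H$ obeys (2). ∎

## 4. Proof of the Theorem

Put $w=-n\lambda$ and $d=-n\delta$. Call $d$ *admissible* if $(*)$ holds, that is, if
$$
d\notin\{-2,-3,\dots\}\cup\{-\tfrac n2-1,\ -\tfrac n2-2,\ \dots\}.
$$
If $d$ is admissible, so is $d+1$. We prove the following statement by induction on $k$. The Theorem is the case where $E$ and $F$ are trivial line bundles with the trivial connection.

> For all admissible $d$, all $w\in\mathbb R$ and all bundles with connection $E,F$, there is a natural, conformally invariant linear map $Q$ that sends each $S\in\mathcal S^k_d(\mathrm{Hom}(E,F))$ to an operator $Q(S):\Gamma(E[w])\to\Gamma(F[w+d])$ of order $\le k$ with principal symbol $S$.

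Here naturality includes pulling back $E$, $F$ and their connections.

For $k=0$, put $Q(S)f=Sf$. Now let $k\ge1$, and assume the statement in all lower degrees.

### The basic operation

Let $U=(\alpha,\beta,\gamma)\in\mathcal S^j_{d+1}(\mathcal T\otimes\mathrm{Hom}(E,F))$ with $j<k$. The tractor pairing turns $U$ into a symbol with values in $\mathrm{Hom}(\mathcal T\otimes E,F)$. The weight $d+1$ is admissible, and the connection on $\mathcal T\otimes E$ does not change when $g$ is rescaled. So the induction hypothesis applies to $U$, and
$$
T_w(U)=Q(U)\circ D:\quad \Gamma(E[w])\longrightarrow\Gamma(\mathcal T\otimes E[w-1])\longrightarrow\Gamma(F[w+d])
$$
is natural and conformally invariant.

Choose a metric and write $Q(U)(x,y_a,z)=Az+B^ay_a+Cx$. The operators $A,B^a,C$ have order $\le j$, and their symbols of degree $j$ are $\alpha,\beta^a,\gamma$. By (5),
$$
T_w(U)f=-A(\Delta f+wJf)+(n+2w-2)\,(B^a\nabla_af+w\,Cf).\tag{6}
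$$
Two facts follow at once.

**(a)** $T_w(U)$ has order $\le j+2$, and its symbol of that degree is $-|\xi|^2\alpha$.

**(b)** If $\alpha=0$, then $A$ has order $\le j-1$ (and $A=0$ if $j=0$). So $T_w(U)$ has order $\le j+1$, and its symbol of that degree is $(n+2w-2)\,\xi\cdot\beta$ modulo multiples of $|\xi|^2$.

### Step 1: quantize $S$ modulo $|\xi|^2$

Let $H$ be the harmonic part of $S$, so that $S\equiv H$ modulo $|\xi|^2$. Since $2-n-2k$ is an integer $\le-2$, it differs from $d$, and Lemma 2 applies. By (b) and Euler's identity, $T_w(L_0H)$ has order $\le k$ and symbol
$$
k\,(n+2w-2)\,H\quad\text{modulo }|\xi|^2 .\tag{7}
$$

The factor $n+2w-2$ may vanish, so we also use the dual weight $w'=-n-w-d$. The same construction, applied to the transpose $H^t\in\mathcal S^k_d(\mathrm{Hom}(F^*,E^*))$, gives
$$
T_{w'}(L_0H^t):\ \Gamma(F^*[-n-w-d])\longrightarrow\Gamma(E^*[-n-w]).
$$
Compactly supported sections of $\mathcal E[-n]$ can be integrated without a metric. Hence the formal adjoint of this operator is a natural, conformally invariant operator $\Gamma(E[w])\to\Gamma(F[w+d])$. Taking the adjoint transposes the symbol of degree $k$ and multiplies it by $(-1)^k$. Moreover,
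$$
(n+2w-2)+(n+2w'-2)=-2(d+2)\ne0 .
$$
By (7) for $w$ and for $w'$, the operator
$$
Q_0(S)=-\frac{T_w(L_0H)+(-1)^k\,T_{w'}(L_0H^t)^*}{2k(d+2)}\tag{8}
$$
has order $\le k$, and its symbol of degree $k$ is congruent to $S$ modulo $|\xi|^2$. If $k=1$, this symbol equals $S$, and we put $Q=Q_0$.

### Step 2: quantize the remainder

Let $k\ge2$. The symbol of $Q_0(S)$ is $S-|\xi|^2\sigma$ for a unique $\sigma\in\mathcal S^{k-2}_{d+2}(\mathrm{Hom}(E,F))$. The map $S\mapsto\sigma$ is linear, natural and conformally invariant, because $Q_0$ is.

For this $\sigma$ we have $j=k-2$ and $u=k+d$. The hypotheses of Lemma 1 therefore say that $d$ is not an integer $\le-2$ and that $d\ne-\frac n2-(k-1)$. Both hold because $d$ is admissible. So $L\sigma$ is defined, with degree $k-2$ and weight $d+1$. Put
$$
Q(S)=Q_0(S)-T_w(L\sigma).\tag{9}
$$
By (a), $Q(S)$ has order $\le k$ and principal symbol $(S-|\xi|^2\sigma)+|\xi|^2\sigma=S$. Both terms in (9) are linear in $S$, natural and conformally invariant. This completes the induction and proves the Theorem. ∎

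## 5. Two checks

For a symbol $v$ of degree one, (8) gives the familiar formula
$$
Q(v)f=v^a\nabla_af+\frac{\lambda}{1-\delta}\,(\nabla_av^a)f .
$$

For $S=|\xi|^2\sigma$ of degree two we have $Q_0(S)=0$. With $u=d+2$, formula (9) gives
$$
Q(S)f=\sigma(\Delta+wJ)f-\frac{n+2w-2}{u}\,\nabla\sigma\cdot\nabla f+\frac{w(n+2w-2)}{u(n+2u-2)}\,(\Delta\sigma+uJ\sigma)f .
$$
Take $\lambda=\mu=\frac12$ and $S=g^{ab}\xi_a\xi_b$. The formula becomes
$$
\Delta-\frac{n^2}{4(n-1)(n+2)}\,\mathrm{Scal},
$$
which is, up to the factor $-\hbar^2$, the quantized geodesic Hamiltonian of [DO].
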